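\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\allowdisplaybreaks

\begin{document}
\title{On connection probabilities for the three-dimensional voter model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stationary measures $\mu_\alpha$ of the voter model on $\Z^3$ as site percolation models and determine, to leading exponential order, the probability that two distant points are joined by a path of ones. At distance $N$ this probability is
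$\exp\{-(\kappa(\arcsin\sqrt{\alpha_*}-\arcsin\sqrt\alpha)_+^2+o(1))N/\log N\}$,
where $\alpha_*$ is the threshold for annulus crossings and $\kappa$ is an explicit random walk constant. The same formula with $1$ in place of $\alpha_*$ gives the probability that all voters on a segment of length $N$ hold opinion $1$. Both results hold for every interaction range and every density. The proof shows that along a thin filament, the arcsine of the square root of the local density has Gaussian large deviations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We consider the voter model on $\Z^3$ in equilibrium and study the cost of creating a long path of voters who all hold opinion $1$. The extremal stationary measures $\mu_\alpha$ are indexed by the density $\alpha$ of ones, and their correlations decay like the inverse of the distance. Percolation for these measures was first investigated in \cite{LS,BLM}. The simulations in \cite{ML} point to a phase transition with the exponents predicted for long-range correlated disorder \cite{We}. R\'ath and Valesin \cite{RV,RV2} proved that the transition is non-trivial when the interaction range is large; see \cite{ASSV} for the model with stirring. For such ranges and for small $\alpha$, they bound crossing probabilities by a stretched exponential. To our knowledge, neither the true order of decay nor any bound beyond a perturbative regime was known.

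Our main result, Theorem \ref{thm:main}, identifies both the order of decay and the constant, at every density. The order is $N/\log N$, which is the capacity of a segment of length $N$. The constant is a multiple of the squared distance from $\alpha$ to the crossing threshold, measured in the variable $\arcsin\sqrt\alpha$. Theorem \ref{thm:segment} gives the corresponding formula for consensus on a prescribed segment.

\emph{Main motivation:} Asymptotics of this precision are available for the other standard three-dimensional models with the same correlations. For level sets of the Gaussian free field, Goswami, Rodriguez and Severo \cite{GRS} found the rate $\frac\pi6(h-h_*)^2N/\log N$. Muirhead and Severo \cite{MS} treated smooth Gaussian fields, and Goswami, Rodriguez and Shulzhenko \cite{GRSh1,GRSh2} found the rate $\frac\pi3(\sqrt u-\sqrt{u_*})^2N/\log N$ for the vacant set of random interlacements. These proofs rest on an exact Gaussian or Poissonian decomposition into a local part and a long-range part. The measures $\mu_\alpha$ are not reversible and come with no decomposition of either kind.

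We use the dynamics instead. Once a path is coarse-grained into a thin filament, its Green energy is at most that of a straight filament, up to terms of lower order. The leading logarithm is spread evenly over about $\log N$ scales. At each scale the system stays in local equilibrium along the filament, except with probability $e^{-cN}$, which is negligible at speed $N/\log N$. The local density therefore moves through the scales like a Wright--Fisher diffusion, and Fisher's angular transformation makes its variance constant. The division of an open path into boxes with high density and boxes with a local failure follows \cite{GRS}. The Wright--Fisher diffusion is known to arise on logarithmic time scales in the planar voter model \cite{CG}.

\emph{Additional motivation:} The Gaussian fluctuations of $\mu_\alpha$ go back to \cite{BG79}, and the order of its occupation time large deviations to \cite{BCG}. Theorem \ref{thm:segment} gives an explicit rate far outside the Gaussian regime. By duality, it also describes the generating function of the number of survivors among coalescing random walks started from a segment.

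\subsection{The model}\label{subsec:model}
We write $|x|$ for the Euclidean norm, $B(x,r)=\{z\in\Z^3:|z-x|_\infty\le r\}$, $\partial B(x,r)=\{z:|z-x|_\infty=r\}$, and $B(r)=B(0,r)$. Paths and connected sets always refer to the nearest-neighbor graph.

Fix a range $R\ge1$, and let $q$ be the uniform distribution on $\{z\in\Z^3:0<|z|_1\le R\}$. Each site $y$ carries an opinion $\xi(y)\in\{0,1\}$ and a clock of rate one. When the clock rings, $y$ copies the opinion at $y+z$, where $z$ has law $q$. The opinion at $y$ thus flips at rate
\[
D(y,\xi)=\sum_z q(z)\one\{\xi(y)\ne\xi(y+z)\}\le1\,.
\]
The law of the process started from $\eta$ is $\PP_\eta$. Constants $c,C$ may depend on $R$ and on parameters that have been fixed.

Let $X_t$ be the rate one random walk with step law $q$, let $p_t$ be its transition kernel, and set $P_tf=p_t*f$, $g=\int_0^\infty p_t\,dt$ and $Gf=g*f$. With $\varsigma^2=\sum_zq(z)z_1^2$, we have
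\begin{equation}\label{eq:green}
g(x)\sim\frac{c_g}{|x|}\,,\qquad c_g=\frac1{2\pi\varsigma^2}\,.
\end{equation}
We use the local central limit theorem and the following standard bounds for $t\ge1$ (see \cite{LL}):
\begin{equation}\label{eq:heat}
\begin{gathered}
p_t(x)\le Ct^{-3/2}e^{-c|x|/\sqrt t}\,,\qquad
P\Big(\max_{s\le t}|X_s|>r\Big)\le Ce^{-c\min(r,\,r^2/t)}\,,\\
\norm{p_t(\cdot+z)-p_t}_1\le C|z|/\sqrt t\,,\qquad \norm{p_{t+s}-p_t}_1\le Cs/t\,.
\end{gathered}
\end{equation}

We recall some facts from \cite[Chapters II and V]{Li}. Tracing opinions backward in time gives coalescing random walks $Y^z_t$, $z\in\Z^3$, called the dual walks. Under $\PP_\eta$, the configuration $\xi_t$ has the law of $(\eta(Y_t^z))_z$. We write $Y_t(A)=\{Y^z_t:z\in A\}$. To sample $\mu_\alpha$, partition $\Z^3$ into the classes of sites whose walks eventually coalesce, and give each class opinion $1$ with probability $\alpha$, independently. The measure $\mu_\alpha$ is stationary, increasing in $\alpha$, and invariant under lattice symmetries. Its covariance is $\alpha(1-\alpha)g(x-y)/g(0)$, and hence
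\begin{equation}\label{eq:sigma}
\mu_\rho[D(0,\cdot)]=\sigma^2(\rho):=\frac{2\rho(1-\rho)}{g(0)}\,.
\end{equation}
By Harris's theorem \cite[Theorem II.2.14]{Li}, increasing events are positively correlated under $\mu_\alpha$, and also under the law of $\xi_t$ for any deterministic initial state. We refer to this as FKG.

\subsection{Connection probabilities}
Define
\begin{equation}\label{eq:kappa}
\kappa=\frac{g(0)}{c_g}=2\pi\varsigma^2g(0)\,,\qquad \theta(\rho)=\arcsin\sqrt\rho\,,\qquad v_N=\frac N{\log N}\,.
\end{equation}
For the nearest-neighbor model, $\kappa=\frac{2\pi}3g(0)\approx3.176$.

\subsubsection{Consensus on a straight segment}
For $x\in\Z^3$, let $S_x$ be the set of lattice points within distance $2$ of the segment $[0,x]$.

\begin{theorem}[Consensus on a segment]\label{thm:segment}
Let $R\ge1$ and $0<\alpha<1$. Uniformly over connected sets $S$ with $\{0,x\}\subset S\subset S_x$,
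\begin{equation}\label{eq:segment}
\lim_{|x|\to\infty}\frac{\log|x|}{|x|}\log\mu_\alpha(\xi\equiv1\text{ on }S)=-\kappa\,\big(\arccos\sqrt\alpha\,\big)^2\,.
\end{equation}
The upper bound holds uniformly over all connected sets containing $0$ and $x$.
\end{theorem}

\subsubsection{Statement of main theorem}
We write $A\lr A'$ if some path of ones joins $A$ to $A'$. The threshold for annulus crossings is
\begin{equation}\label{eq:alphastar}
\alpha_*=\sup\Big\{\alpha\in[0,1]\;:\;\liminf_{L\to\infty}\mu_\alpha\big(B(L)\lr\partial B(2L)\big)=0\Big\}\,.
\end{equation}

\begin{theorem}[Decay of connection probabilities]\label{thm:main}
Let $R\ge1$ and $0<\alpha<1$. Then
\begin{equation}\label{eq:main}
\begin{aligned}
\lim_{|x|\to\infty}\frac{\log|x|}{|x|}\log\mu_\alpha(0\lr x)
&=\lim_{N\to\infty}\frac{\log N}N\log\mu_\alpha\big(0\lr\{z:|z|\ge N\}\big)\\
&=-\kappa\,\big(\arcsin\sqrt{\alpha_*}-\arcsin\sqrt\alpha\,\big)_+^2\,.
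\end{aligned}
\end{equation}
\end{theorem}

In particular, the decay is never exponential, and its leading order does not depend on the direction of $x$. If $0<\alpha_*<1$, the rate vanishes quadratically as $\alpha\uparrow\alpha_*$. This is consistent with the predicted correlation length exponent $2$ \cite{We,ML}, although it is not a proof of that prediction.

\begin{remark}
The threshold $\alpha_*$ is at most the percolation threshold $\alpha_c$. For all large $R$, the annulus estimate in \cite[Theorem 1.2 and its proof]{RV} gives $0<\alpha_*\le\alpha_c<1$, so \eqref{eq:main} is then a sharp statement on a non-empty interval of densities. For small $R$, including $R=1$, positivity of $\alpha_*$ is an open problem which we do not solve. We also do not address whether $\alpha_*=\alpha_c$. Neither question enters the proofs, and Theorem \ref{thm:segment} does not involve $\alpha_*$.
\end{remark}

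Both theorems follow from Lemmas \ref{lem:linear}--\ref{lem:lower}. We state these next and deduce the theorems in Section \ref{subsec:proof}.

\subsubsection{Local estimates}
Linear functionals of the configuration are sub-Gaussian, with the Green energy in the role of the variance.

\begin{lemma}[Linear functionals]\label{lem:linear}
Let $f\in\ell^1(\Z^3)$ with $\norm f_\infty\le1$. For all $\eta$, $t$ and $\alpha$,
\begin{equation}\label{eq:subgauss}
\E_\eta\, e^{\ip f{\xi_t-P_t\eta}}\le e^{\frac12\ip f{Gf}}\,,\qquad
\mu_\alpha\big[e^{\ip f{\xi-\alpha}}\big]\le e^{\frac12\ip f{Gf}}\,.
\end{equation}
Consequently, for $s\ge1$ and $0<\varepsilon\le1$,
\begin{equation}\label{eq:conc}
\PP_\eta\big(|P_s\xi_t(x)-P_{s+t}\eta(x)|>\varepsilon\big)+\mu_\alpha\big(|P_s\xi(x)-\alpha|>\varepsilon\big)\le4e^{-c\varepsilon^2\sqrt s}\,.
\end{equation}
\end{lemma}

The next lemma bounds the cost of forcing consensus on a short piece of path.

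\begin{lemma}[Consensus on a connected set]\label{lem:consensus}
There is $C=C(R)$ such that the following holds for all large $L$, all $0<\rho\le1$ and all connected sets $K$ with $|K|\le L$. First,
\begin{equation}\label{eq:force}
\mu_\rho(\xi\equiv1\text{ on }K)\ge\rho^{CL/\log L}\,.
\end{equation}
Second, if $t\ge L$ and $P_{t-L}\eta\ge\rho$ at all sites within distance $L$ of $K$, then
\begin{equation}\label{eq:force2}
\PP_\eta(\xi_t\equiv1\text{ on }K)\ge\tfrac12\rho^{CL/\log L}\,.
\end{equation}
\end{lemma}

We also need to compare the process started from an arbitrary configuration with an equilibrium. A small change in the density makes the error smaller than any power of the scale.

\begin{lemma}[Comparison with equilibrium]\label{lem:compare}
Let $0\le\rho<\rho'\le1$ and $\gamma\ge1$. The following holds for all large $L$, all $t\ge L$, all $\eta$, and all increasing events $E$ depending only on $B(L)$.
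\begin{enumerate}
\item If $P_t\eta\le\rho$ on $B(2L)$, then $\PP_\eta(\xi_t\in E)\le\mu_{\rho'}(E)+L^{-\gamma}$.
\item If $P_t\eta\ge\rho'$ on $B(2L)$, then $\PP_\eta(\xi_t\in E)\ge\mu_{\rho}(E)-L^{-\gamma}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Local decay below $\alpha_*$]\label{lem:decay}
Let $\beta<\alpha_*$. There are $c,C$ such that, if $t\ge r\ge1$ and $P_t\eta\le\beta$ on $B(2r)$, then
\[
\PP_\eta\big(0\lr\partial B(r)\text{ in }\xi_t\big)\le Ce^{-cr^{3/4}}\,.
\]
\end{lemma}

\subsubsection{The density along a filament}\label{subsubsec:filament}
Let $\PP$ be the law of the stationary process $(\xi_{-t})_{t\ge0}$ with marginals $\mu_\alpha$, and define
\begin{equation}\label{eq:M}
M_t(x)=P_t\xi_{-t}(x)\,.
\end{equation}
This is the conditional mean of $\xi_0(x)$ given the history up to time $-t$. It is a martingale as $t$ decreases, and it measures the density of ones around $x$ at scale $\sqrt t$.

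Given $N$ and $\log N\le H\le\sqrt N$, a \emph{filament with spacing $H$} is a family of sites $(y_i)_{i\in I}$, $I\subset\{1,\dots,n\}$, such that
\begin{equation}\label{eq:filament}
N-2H\le nH\le N\,,\qquad |y_i-y_j|\ge\big(|i-j|-\tfrac12\big)H\quad\text{for all }i,j\in I\,.
\end{equation}
No regularity of the filament is assumed.

\begin{lemma}[Upper bound for a general filament]\label{lem:upper}
Let $0<\alpha<\beta<1$ and $0<\delta<1$, and set $H=(\log N)^{9/4}$, $T=(\log N)^3$. Uniformly over filaments with spacing $H$ and $|I|\ge(1-\delta)n$,
\[
\PP\big(M_T(y_i)\ge\beta\text{ for all }i\in I\big)\le\exp\Big\{-\Big((1-\delta)^2\kappa\big(\theta(\beta)-\theta(\alpha)\big)^2-o(1)\Big)v_N\Big\}\,.
\]
\end{lemma}

\begin{lemma}[Lower bound for a straight filament]\label{lem:lower}
Let $0<\alpha<\beta<1$, $0<a<\frac12$ and $\delta>0$. For $x\in\Z^3$, set $N=|x|$, $T=N^{2a}$, $L=\lfloor N^{a/2}\rfloor$ and $n=\lfloor N/L\rfloor$, and let $y_i$ be a lattice point nearest to $ix/n$. Then
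\[
\PP\big(\#\{1\le i\le n:|M_T(y_i)-\beta|>\delta\}\le\delta n\big)\ge\exp\Big\{-\Big(\frac{\kappa(\theta(\beta)-\theta(\alpha))^2}{1-a}+o(1)\Big)v_N\Big\}\,.
\]
\end{lemma}

\subsection{Proof of Theorems \ref{thm:segment} and \ref{thm:main}}\label{subsec:proof}
\emph{Upper bounds.} We start with the event $\{0\lr\{z:|z|\ge N\}\}$, which contains $\{0\lr x\}$ when $|x|=N$. We may assume $\alpha<\alpha_*$. Fix $\beta\in(\alpha,\alpha_*)$ and $\delta\in(0,1)$. Take $H,T$ as in Lemma \ref{lem:upper}, and put $n=\lfloor N/H\rfloor-1$ and $r=\lfloor H/20\rfloor$.

A path of ones from $0$ to distance $N$ contains sites $x_1,\dots,x_n$ with $iH\le|x_i|<iH+1$, and $x_i\lr\partial B(x_i,r)$ for each $i$. There are at most $(CN^3)^n=e^{o(v_N)}$ such sequences, so it suffices to treat a fixed one. The boxes $B(x_i,2r)$ are disjoint.

Call $i$ \emph{dense} if $M_T(y_i)>\beta$ for some $y_i\in B(x_i,2r)$. Let $E_i$ be the event that either $x_i\lr\partial B(x_i,r)$ in $\xi_0$, or a dual walk from $B(x_i,r)$ leaves $B(x_i,2r)$ within time $T$. Given $\xi_{-T}$, the event $E_i$ is determined by the clocks in $B(x_i,2r)$, so these events are conditionally independent. If $i$ is not dense, Lemma \ref{lem:decay} and \eqref{eq:heat} bound the conditional probability of $E_i$ by
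\begin{equation}\label{eq:localfail}
Ce^{-cr^{3/4}}+Cr^3e^{-cr^2/T}\le\exp\{-c(\log N)^{3/2}\}\,.
\end{equation}
The probability that $E_i$ occurs for at least $\delta n$ indices that are not dense is therefore at most
\[
2^n\exp\{-c\delta n(\log N)^{3/2}\}\le\exp\{-c\delta N(\log N)^{-3/4}\}\,,
\]
which is negligible at speed $v_N$.

Otherwise, the set $I$ of dense indices has $|I|\ge(1-\delta)n$. There are at most $(CH^3)^n=e^{o(v_N)}$ choices for $I$ and $(y_i)_{i\in I}$. Since $|y_i-x_i|\le H/5$, each choice is a filament with spacing $H$. We apply Lemma \ref{lem:upper}, and then let $\delta\downarrow0$ and $\beta\uparrow\alpha_*$. This proves the upper bound in \eqref{eq:main}.

For \eqref{eq:segment}, fix $\beta\in(\alpha,1)$ and choose the $x_i$ on a path in $S$ from $0$ to $x$. Let $\Gamma_i\subset S$ consist of one site on each of the spheres $\partial B(x_i,j)$, $1\le j\le r$. In the definition of $E_i$, replace the connection event by $\{\xi_0\equiv1\text{ on }\Gamma_i\}$. We have $\ip{\one_{\Gamma_i}}{G\one_{\Gamma_i}}\le Cr\log r$. If $i$ is not dense, \eqref{eq:subgauss} with $f=c(1-\beta)\one_{\Gamma_i}/\log r$ shows that the new event has conditional probability at most $e^{-cr/\log r}$. The final bound in \eqref{eq:localfail} thus still holds. We conclude as before, now letting $\beta\uparrow1$, since $\theta(1)-\theta(\alpha)=\arccos\sqrt\alpha$.

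\emph{Lower bounds.} Fix $\alpha<\beta'<\beta<1$, $0<a<\frac12$ and $0<\delta<(\beta-\beta')/3$, and use the notation of Lemma \ref{lem:lower}, with $y_0=0$. Write $\Delta=\theta(\beta)-\theta(\alpha)$. Call $i$ \emph{good} if $|M_T(y_i)-\beta|\le\delta$. Since $2^n=e^{o(v_N)}$, there is a deterministic set $I\subset\{1,\dots,n\}$ with $|I|\ge(1-\delta)n$ and
\begin{equation}\label{eq:allgood}
\PP(\text{every }i\in I\text{ is good})\ge\exp\Big\{-\Big(\frac{\kappa\Delta^2}{1-a}+o(1)\Big)v_N\Big\}\,.
\end{equation}
Note that $L/\sqrt T\to0$. By \eqref{eq:heat}, if $i$ is good and $N$ is large, then
\begin{equation}\label{eq:flat}
P_{T-s}\xi_{-T}(z)\ge\tfrac12(\beta+\beta')\qquad\text{for }0\le s\le CL\text{ and }|z-y_i|\le CL\,.
\end{equation}
Let $K_i$ be the set of lattice points within distance $2$ of the segment $[(i-1)x/n,ix/n]$. It is connected, contains $y_{i-1}$ and $y_i$, and has at most $CL$ points. Moreover $S_x=\bigcup_iK_i$.

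For Theorem \ref{thm:segment}, let $E_i=\{\xi\equiv1\text{ on }K_i\}$. If $i$ is good, then \eqref{eq:flat} and \eqref{eq:force2} give $\PP(\xi_0\in E_i\mid\xi_{-T})\ge\frac12(\beta')^{CL/\log L}$. We combine these events for $i\in I$ by FKG, conditionally on $\xi_{-T}$. We then add the events $E_i$, $i\notin I$, using FKG for $\mu_\alpha$ and \eqref{eq:force}. Since $nL/\log L\le Cv_N/a$, we obtain
\[
\liminf\frac1{v_N}\log\mu_\alpha(\xi\equiv1\text{ on }S_x)\ge-\frac{\kappa\Delta^2}{1-a}-\frac Ca\log\frac1{\beta'}-\frac{C\delta}a\log\frac1\alpha\,,
\]
with $C=C(R)$. Letting $\delta\downarrow0$, then $\beta',\beta\uparrow1$, and finally $a\downarrow0$ proves Theorem \ref{thm:segment}. It also proves the lower bound in \eqref{eq:main} if $\alpha_*=1$.

Suppose now that $\alpha_*<1$, and take $\beta'>\max(\alpha,\alpha_*)$. We claim that for all $z\ne0$,
\begin{equation}\label{eq:poly}
\mu_{\beta'}\big(0\lr z\text{ within }B(4|z|_\infty)\big)\ge c|z|^{-30}\,.
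\end{equation}
Indeed, $\mu_{\beta'}(B(m)\lr\partial B(2m))\ge c$ for all $m\ge1$ by \eqref{eq:alphastar}. By a union bound and symmetry, some site $z'\in B(m)$ with $z'_1=m$ is connected to $0$ within $B(m)$ with probability at least $cm^{-5}$. Reflection in the plane $z_1=m$ and FKG connect $0$ to $2me_1$ within $B(3m)$ with probability at least $cm^{-10}$. Concatenating in the three coordinate directions, and adding single sites to correct parities, gives \eqref{eq:poly}.

Let $E_i=\{y_{i-1}\lr y_i\text{ within }B(y_i,8L)\}$. If $i$ is good, then \eqref{eq:flat}, \eqref{eq:poly} and Lemma \ref{lem:compare}(2) give $\PP(\xi_0\in E_i\mid\xi_{-T})\ge L^{-31}$. As above, we combine these events for $i\in I$, and we force $\xi\equiv1$ on $K_i$ for $i\notin I$. The intersection implies $0\lr x$, and $L^{-31n}=e^{-o(v_N)}$. Hence
\[
\liminf\frac1{v_N}\log\mu_\alpha(0\lr x)\ge-\frac{\kappa\Delta^2}{1-a}-\frac{C\delta}a\log\frac1\alpha\,.
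\]
Let $\delta\downarrow0$, then $a\downarrow0$, and then $\beta\downarrow\max(\alpha,\alpha_*)$. This is the lower bound for the first limit in \eqref{eq:main}. Taking $x=\lceil N\rceil e_1$ gives it for the second. \hfill\qedsymbol

\medskip
It remains to prove the lemmas. Section \ref{sec:dual} treats Lemmas \ref{lem:linear} and \ref{lem:consensus}, and Section \ref{sec:compare} treats Lemmas \ref{lem:compare} and \ref{lem:decay}. In Section \ref{sec:replace} we establish local equilibrium along filaments, which leads to Lemmas \ref{lem:upper} and \ref{lem:lower} in Section \ref{sec:filament}.

\section{Linear functionals and dual walks}\label{sec:dual}

\subsection{Proof of Lemma \ref{lem:linear}}
The process $s\mapsto\ip{P_{t-s}f}{\xi_s}$ is a martingale. A flip at $y$ occurs at rate at most one and changes it by $\pm P_{t-s}f(y)\in[-1,1]$. Since $e^u-1-u\le u^2$ for $|u|\le1$, the associated exponential martingale gives
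\[
\E_\eta\, e^{\ip f{\xi_t-P_t\eta}}\le\exp\int_0^\infty\norm{P_sf}_2^2\,ds=e^{\frac12\ip f{Gf}}\,.
\]
Under $\mu_\alpha$, the variance of $P_t\eta(x)$ is at most $C/\sqrt t$. The second bound in \eqref{eq:subgauss} follows by averaging over $\eta$ and letting $t\to\infty$. Finally, $\ip{p_s}{Gp_s}\le C/\sqrt s$, so \eqref{eq:conc} follows from Markov's inequality with $f=\pm c\varepsilon\sqrt s\,p_s(\cdot-x)$. \hfill\qedsymbol

\subsection{Local equilibrium and negative correlations}
\begin{lemma}[Local equilibrium]\label{lem:LE}
Let $A\subset\Z^3$ be an ordered set with $|A|\le k$, and let $t\ge1$. Partition $A$ according to the eventual coalescence of the dual walks. Give each block, independently, opinion $1$ with probability $P_t\eta(z)$, where $z$ is the first site of the block. The resulting law is within total variation distance $Ck^2t^{-1/4}$ of the law of $\xi_t|_A$ under $\PP_\eta$.
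\end{lemma}
\begin{proof}
We may assume $t\ge4$. Put $u=\sqrt t$. Two independent walks meet after time $u$ with probability at most $C/\sqrt u$. Up to an error $Ck^2/\sqrt u$, the partition at time $u$ is therefore final, and the remaining walks may be continued independently. The blocks then receive conditionally independent opinions with means $P_{t-u}\eta(Y_u^z)$. By \eqref{eq:heat},
\[
E\,|P_{t-u}\eta(Y_u^z)-P_t\eta(z)|\le C\big(\sqrt{u/t}+u/t\big)\le Ct^{-1/4}\,.\qedhere
\]
\end{proof}

The following negative correlation bound is of a known type \cite{Ar,BK}. We include a proof.

\begin{lemma}[Sparsity of dual walks]\label{lem:sparse}
For distinct sites $z_1,\dots,z_k$ and $u\ge1$,
\[
P\big(z_1,\dots,z_k\in Y_u(\Z^3)\big)\le(C/\sqrt u)^k\,.
\]
\end{lemma}
\begin{proof}
Let $S_i(s)$ be the set of sites whose opinion at time $s$ descends from $z_i$ at time $0$. The event in question has the same probability as $\{S_i(u)\ne\emptyset\text{ for all }i\}$. The sets $S_i(s)$ are finite and disjoint, and each evolves as a voter model.

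Let $h_s(S)$ be the probability that a voter model started from the set $S$ survives for time $s$. This is increasing in $S$, and each $h_{u-s}(S_i(s))$ is a bounded martingale. A jump moves one site from one family to another. Thus at most two of these martingales jump at once, and they do so in opposite directions. Their product is therefore a supermartingale, and the probability is at most $h_u(\{0\})^k$. Finally, $|S_1(s)|$ is a symmetric walk with steps $\pm1$ whose jump rate is bounded below until it reaches zero. Hence $h_u(\{0\})\le C/\sqrt u$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:consensus}}
The main point is the bound
\begin{equation}\label{eq:survivors}
E|Y_L(K)|\le CL/\log L\,.
\end{equation}
We prove it by following the number of walks through successive scales, in the spirit of \cite{BG80}. For a finite set $A$ and an integer $r$, define the loss $\mc L_r(A)=|A|-E|Y_{2r^2}(A)|$. It is nonnegative, and superadditive over disjoint sets.

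Suppose first that $A$ consists of $m\ge2$ points in a cube of side $r$. Start independent walks $X^1,\dots,X^m$ from $A$. We realize the coalescing system by killing the walk with the larger label whenever two living walks meet. Let $F_{ij}$ be the event that $X^i$ and $X^j$ meet during $[r^2,2r^2]$. Their expected time together in this interval is at least $c/r$, and it is at most $C$ given that they meet. Hence $P(F_{ij})\ge c/r$.

On $F_{ij}$, the two walks coincide at time $r^2$ or just after a jump of one of them. If $J_i$ is the number of jumps of $X^i$ in the interval, then \eqref{eq:heat} gives $P(F_{ij}\mid X^i)\le Cr^{-3}(r^2+J_i)$. It follows that $P(F_{ij}\cap F_{il})\le C/r^2$ for distinct $i,j,l$.

On $F_{ij}$, at least one of the two walks is dead at time $2r^2$. Counting the pairs that meet each other and no third walk in the interval, we find
\[
\mc L_r(A)\ge cm^2/r-Cm^3/r^2\,.
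\]
This is at least $cm^2/r$ for $m\le\varepsilon r$, with $\varepsilon$ a small constant. A larger set can be split into groups of $\lfloor\varepsilon r\rfloor$ points. Thus for all large $r$, all finite $A$, and any finite collection of disjoint cubes $Q$ of side $r$,
\begin{equation}\label{eq:loss}
\mc L_r(A)\ge c\sum_Q\Big(\phi(|A\cap Q|)-\frac1r\Big)\,,\qquad\phi(m)=\frac{m^2}{m+r}\,.
\end{equation}
The term $1/r$ accounts for cubes with a single point. Note that $\phi$ is convex and increasing.

Now set $r_j=2^j$, $t_0=0$ and $t_{j+1}=t_j+2r_j^2$, so that $t_j\le4^j$. Define
\[
n_j=E|Y_{t_j}(K)|\,,\qquad d_j=E\sum_{y\in Y_{t_j}(K)}\operatorname{dist}(y,K)\,.
\]
Then $d_0=0$ and $d_{j+1}\le d_j+Cr_jn_j$. We show that for a large constant $b$,
\[
n_j\le\frac{bL}{j+1}\qquad\text{whenever }r_j\le L\,.
\]
This is trivial for $j+1\le b$. Assume it holds up to some $j$ with $j+2>b$. Since $n_{j+1}\le n_j$, we may suppose $n_j>bL/(j+2)$. Then
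\[
d_j\le C\sum_{i<j}2^i\frac{bL}{i+1}\le C_1r_jn_j\,,
\]
with $C_1$ independent of $b$. On average, at least $n_j/2$ walks thus lie within distance $2C_1r_j$ of $K$ at time $t_j$. Since $K$ is connected, this neighborhood is covered by $CL/r_j$ disjoint cubes of side $r_j$. By \eqref{eq:loss}, Jensen's inequality and $n_j\le L$,
\[
n_j-n_{j+1}\ge\frac{cn_j^2}L-\frac{CL}{4^j}\ge\frac{cb^2L}{(j+2)^2}-\frac{CL}{4^j}\ge\frac{bL}{(j+1)(j+2)}
\]
if $b$ is large enough. This closes the induction. Choosing $j$ with $4^j\le L<4^{j+1}$ gives \eqref{eq:survivors}.

The left side of \eqref{eq:force} is at least $E\rho^{|Y_L(K)|}$, so \eqref{eq:force} follows from Jensen's inequality. For \eqref{eq:force2}, duality and FKG give
\[
\PP_\eta(\xi_t\equiv1\text{ on }K)\ge E\prod_{y\in Y_L(K)}P_{t-L}\eta(y)\,.
\]
With probability at least $\frac12$, the set $Y_L(K)$ lies within distance $L$ of $K$ and has at most $4E|Y_L(K)|$ points. \hfill\qedsymbol

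\section{Comparison with equilibrium and local decay}\label{sec:compare}

\subsection{Proof of Lemma \ref{lem:compare}}
Part (2) follows from part (1) by exchanging zeros and ones. To prove (1), put
\[
\varepsilon=\frac{\rho'-\rho}3\,,\qquad\rho_1=\rho+\varepsilon\,,\qquad\rho_2=\rho'-\varepsilon\,,\qquad s=L^{1/24}\,,\qquad u=L^{1/2}\,.
\]
We claim that if $P_s\zeta\le\rho_1$ and $P_s\zeta'\ge\rho_2$ on $B(2L)$, then for large $L$,
\begin{equation}\label{eq:claim}
\PP_\zeta(\xi_{s+u}\in E)\le\PP_{\zeta'}(\xi_{s+u}\in E)+\tfrac12L^{-\gamma}\,.
\end{equation}
This suffices. Indeed, let $\zeta$ have the law of $\xi_{t-s-u}$ under $\PP_\eta$, and let $\zeta'$ have law $\mu_{\rho'}$. Since $|P_{t-u}\eta-P_t\eta|\le CL^{-1/2}$, estimate \eqref{eq:conc} shows that the hypotheses of the claim fail with probability at most $CL^3e^{-c\sqrt s}$.

To prove \eqref{eq:claim}, we condition on the dual walks from $B(L)$ over the last $u$ units of time. Let $A=Y_u(B(L))$. Under the conditioning, $\{\xi_{s+u}\in E\}$ is an increasing event in $\xi_s|_A$, and the law of $\xi_s$ is unchanged.

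Link two points of $A$ if their $\ell^\infty$ distance is at most $3s$, and call the resulting components \emph{clusters}. Fix an integer $k\ge8(\gamma+4)$. Call $A$ \emph{sparse} if $A\subset B(2L)$ and every cluster has fewer than $k$ points. A cluster with at least $k$ points has $k$ points within distance $3ks$ of one of them. By \eqref{eq:heat} and Lemma \ref{lem:sparse},
\[
P(A\text{ is not sparse})\le CL^3e^{-cL}+CL^3\big(Ck^3s^3/\sqrt u\big)^k\le C_kL^{3-k/8}\le\tfrac14L^{-\gamma}\,.
\]

Fix a sparse $A$. Over a time interval of length $s$, the dual walks from different clusters use disjoint sets of clocks, unless one of them travels farther than $s$. For any initial state, the law of $\xi_s|_A$ is therefore within total variation distance $CL^3e^{-cs}$ of the product of its marginals on the clusters.

Let $A'$ be a cluster, and let $F\subset\{0,1\}^{A'}$ be an increasing event that is neither empty nor everything. By Lemma \ref{lem:LE},
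\[
\PP_\zeta(\xi_s\in F)\le\mu_{\rho_1}(F)+Ck^2s^{-1/4}\,,\qquad\PP_{\zeta'}(\xi_s\in F)\ge\mu_{\rho_2}(F)-Ck^2s^{-1/4}\,.
\]
Couple $\mu_{\rho_1}$ and $\mu_{\rho_2}$ by assigning independent uniform labels to the coalescence classes. With probability at least $\varepsilon^k$, all classes meeting $A'$ have labels in $(\rho_1,\rho_2)$. On this event the first configuration is identically $0$ on $A'$ and the second is identically $1$. Thus $\mu_{\rho_2}(F)-\mu_{\rho_1}(F)\ge\varepsilon^k$.

For large $L$, this margin exceeds both errors. The marginal on $A'$ under $\PP_\zeta$ is then stochastically dominated by the marginal under $\PP_{\zeta'}$, with no error. Domination passes to products, and \eqref{eq:claim} follows. \hfill\qedsymbol

\subsection{Proof of Lemma \ref{lem:decay}}
We use a variant of the tree embeddings of \cite{Sz,RV}. Fix an integer $b$ so large that $\Lambda=16(b+1)$ satisfies $b\ge\Lambda^{3/4}$. Put $C_0=(4\Lambda+1)^6$ and $\delta=1/(8C_0)$, and fix $\beta<\beta_1<\beta_2<\alpha_*$. By \eqref{eq:alphastar}, there are arbitrarily large $L$ with
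\[
\mu_{\beta_2}\big(B(L)\lr\partial B(2L)\big)\le\delta\,.
\]
We fix such an $L$, large enough for the estimates below. Set $L_j=\Lambda^jL$ and
\[
\mc C_j(x)=\{B(x,L_j)\lr\partial B(x,2L_j)\}\,,\qquad x\in L_j\Z^3\,.
\]

If $j\ge1$ and $\mc C_j(x)$ occurs, then for each $1\le i\le b$ there is a site
\[
x_i\in L_{j-1}\Z^3\cap\partial B(x,L_j+16iL_{j-1})
\]
for which $\mc C_{j-1}(x_i)$ occurs. Iterating from $\mc C_m(0)$ gives a tree whose set $\mc T$ of leaves has $b^m$ elements, with $\mc C_0(x)$ occurring for all $x\in\mc T$. There are at most $C_0^{b^m}$ such trees. The leaves below a vertex $x$ of level $j$ lie in $B(x,2L_j)$. Two leaves whose lowest common ancestor has level $j$ are therefore at $\ell^\infty$ distance at least $12L_{j-1}$. Since $b<\Lambda$, any choice of sites $y_x\in B(x,4L)$ satisfies
\begin{equation}\label{eq:treesum}
|y_x-y_{x'}|\ge4L\quad(x'\ne x)\,,\qquad\sum_{x'\in\mc T\setminus\{x\}}\frac1{|y_x-y_{x'}|}\le\frac CL\,.
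\end{equation}

We may assume $r\ge4L$. Take the largest $m$ with $2L_m\le r$, fix a tree, and set $\zeta=\xi_{t-2L}$. Call a leaf $x$ \emph{dense} if $P_{2L}\zeta(y_x)>\beta_1$ for some $y_x\in B(x,4L)$. Given $I\subset\mc T$ and sites $(y_x)_{x\in I}$, let $f=\sum_{x\in I}p_{2L}(\cdot-y_x)$. By \eqref{eq:heat}, \eqref{eq:treesum} and the hypothesis on $\eta$,
\[
\norm f_\infty\le CL^{-3/2}\,,\qquad\ip f{Gf}\le C|I|/\sqrt L\,,\qquad\ip f{P_{t-2L}\eta}\le\beta|I|\,.
\]
Apply \eqref{eq:subgauss} to $c(\beta_1-\beta)\sqrt L\,f$ and sum over the choices of $y_x$. For large $L$, this gives
\[
\PP_\eta(\text{all leaves in }I\text{ are dense})\le\big((9L)^3e^{-c\sqrt L}\big)^{|I|}\le\delta^{|I|}\,.
\]

Next, enlarge the event $\{\xi_t\in\mc C_0(x)\}$ by including the event that a dual walk from $B(x,2L)$ leaves $B(x,4L)$ within time $2L$. Given $\zeta$, the enlarged events for different leaves are independent. If $x$ is not dense, its enlarged event has conditional probability at most $3\delta$. This follows from \eqref{eq:heat} and from Lemma \ref{lem:compare}(1), applied at scale $2L$ with densities $\beta_1<\beta_2$. Summing over the set of dense leaves and then over trees,
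\[
\PP_\eta\big(\xi_t\in\mc C_m(0)\big)\le C_0^{b^m}\sum_{I\subset\mc T}\delta^{|I|}(3\delta)^{b^m-|I|}=(4\delta C_0)^{b^m}=2^{-b^m}\,.
\]
The event $\{0\lr\partial B(r)\}$ implies $\mc C_m(0)$, and $b^m\ge(r/2\Lambda L)^{3/4}$. \hfill\qedsymbol

\section{Local equilibrium along a filament}\label{sec:replace}
To a filament as in \eqref{eq:filament} we associate the measure $\nu=\frac1n\sum_{i\in I}\delta_{y_i}$, which has mass at most one. A ball of radius $r$ contains at most $1+Cr/H$ of the sites $y_i$. Hence \eqref{eq:heat} gives
\begin{equation}\label{eq:thin}
\norm{P_t\nu}_\infty\le C\Big(\frac H{Nt^{3/2}}+\frac1{Nt}\Big)\,,\qquad t\ge1\,.
\end{equation}
Both Lemma \ref{lem:upper} and Lemma \ref{lem:lower} depend on the weighted flip rate
\begin{equation}\label{eq:J}
J_t(x,\xi)=\sum_yp_t(y-x)\,P_t\nu(y)\,D(y,\xi)\ \le\ P_{2t}\nu(x)\,.
\end{equation}
We want to replace $D$ in \eqref{eq:J} by its equilibrium mean \eqref{eq:sigma} at the local density. The normalized error is
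\begin{equation}\label{eq:R}
\mc R_t(\xi)=Nt\sum_x\nu(x)\,\big|J_t(x,\xi)-\sigma^2(P_t\xi(x))\,P_{2t}\nu(x)\big|\,.
\end{equation}
By \eqref{eq:thin}, $\mc R_t\le C$ for $t\ge H^2$.

\begin{lemma}[Replacement of the flip rate]\label{lem:replace}
For every $\delta>0$ there is $c>0$ such that, for all large $N$ and all filaments,
\[
\PP\bigg(\int_{H^2}^{N^2}\mc R_t(\xi_{-t})\,\frac{dt}t>\delta\log N\bigg)\le e^{-cN}\,.
\]
\end{lemma}

The division of the proof into a one-block and a two-block estimate is that of \cite{GPV,KOV}. The estimates themselves are obtained from duality and Lemma \ref{lem:linear}, and need no reversibility.

\begin{proof}
It suffices to show that for each $\delta>0$,
\begin{equation}\label{eq:static}
\mu_\alpha(\mc R_t>\delta)\le e^{-cN}\qquad\text{uniformly for }H^2\le t\le N^2\,.
\end{equation}
Indeed, the integral is at most $2\delta\log N+C\int\one\{\mc R_t(\xi_{-t})>\delta\}\,dt/t$. We can then apply stationarity and Markov's inequality to the last term, and rename $\delta$.

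Fix $t\in[H^2,N^2]$ and write $w=P_t\nu$. Since $w=P_{t/2}P_{t/2}\nu$, estimates \eqref{eq:heat} and \eqref{eq:thin} give
\begin{equation}\label{eq:w}
\norm w_1\le1\,,\qquad\norm w_\infty\le\frac C{Nt}\,,\qquad\norm{w(\cdot+z)-w}_\infty\le\frac{C|z|}{Nt^{3/2}}\,.
\end{equation}
For an integer $\ell$, let $\bar\xi(y)$ and $\bar D(y)$ be the averages of $\xi$ and $D(\cdot,\xi)$ over $B(y,\ell)$. Define
\[
V(y)=\big|\bar D(y)-\sigma^2(\bar\xi(y))\big|\le1\,,\qquad W_z=\sum_yw(y)\big(\bar\xi(y+z)-\bar\xi(y)\big)^2\,.
\]

The weight $\varphi_x(y)=Nt\,p_t(y-x)w(y)$ has total mass $NtP_{2t}\nu(x)$ and satisfies $\varphi_x\le Cp_t(\cdot-x)$ and $\norm{\varphi_x(\cdot+z)-\varphi_x}_1\le C|z|/\sqrt t$. We may therefore replace $D$ by $\bar D$ and $P_t\xi$ by $P_t\bar\xi$ in \eqref{eq:R}, at a cost $C\ell/\sqrt t$. Since $\sigma^2$ is Lipschitz,
\[
\mc R_t\le\frac{C\ell}{\sqrt t}+C\ip wV+C\sum_{x,y,y'}\nu(x)\,p_t(y-x)\,p_t(y'-x)\,|\bar\xi(y)-\bar\xi(y')|\,.
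\]
Let $m\ge1$. The terms with $|y-y'|>m\sqrt t$ contribute at most $C/m^2$. In the others we use $p_t(y'-x)\le Ct^{-3/2}$ and Cauchy--Schwarz. This yields
\begin{equation}\label{eq:split}
\mc R_t\le C\Big(\frac\ell{\sqrt t}+\frac1{m^2}+\ip wV+m^3\max_{|z|\le m\sqrt t}W_z^{1/2}\Big)\,.
\end{equation}

\emph{One block.} Fix $\varepsilon>0$. Under $\mu_\rho$, the covariance of $D(y)$ and $D(y')$ is at most $C/(1+|y-y'|)$, since this bounds the probability that the relevant dual walks meet. The same is true for $\xi$. By \eqref{eq:sigma}, $\mu_\rho[V(y)]\le C/\sqrt\ell\le\varepsilon$ for all $\rho$ once $\ell$ is large.

Fix such an $\ell$. On $B(y,\ell+R)$, the function $P_s\eta$ differs from $P_s\eta(y)$ by at most $C\ell/\sqrt s$. By Lemma \ref{lem:LE}, there is $s$ such that $\E_\eta V(y,\xi_s)\le2\varepsilon$ for all $\eta$ and $y$. Choose $r$ such that, with probability at least $1-\varepsilon$, no dual walk from $B(y,\ell+R)$ leaves $B(y,r)$ within time $s$. Let $\tilde V(y)$ equal $V(y,\xi_s)$ on this event, and $1$ otherwise.

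Under $\PP_\eta$, the variables $\tilde V(y)$ have mean at most $3\varepsilon$. They are independent as $y$ runs through a residue class modulo $2r+1$. H\"older's inequality over the classes and Hoeffding's lemma give
\[
\E_\eta\, e^{\lambda\ip w{\tilde V}}\le\exp\big\{3\varepsilon\lambda+\tfrac18(2r+1)^3\lambda^2\norm w_2^2\big\}\,,\qquad\lambda\ge0\,.
\]
We have $V\le\tilde V$ and $\norm w_2^2\le C/N$. Averaging over $\eta$ with law $\mu_\alpha$, we obtain
\begin{equation}\label{eq:oneblock}
\mu_\alpha\big(\ip wV>4\varepsilon\big)\le e^{-cN}\,.
\end{equation}

\emph{Two blocks.} Fix $|z|\le m\sqrt t$, and let $\lambda=c_0N/m^2$ with $c_0$ a small constant. We claim that
\begin{equation}\label{eq:twoblock}
\mu_\alpha\big[e^{\lambda W_z}\big]\le e^{C\lambda/\ell}\,.
\end{equation}
We linearize the square, as in \cite{HKZ}. By monotone convergence, we may restrict the sum defining $W_z$ to finitely many $y$. Let
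\[
u_y=\frac{\one_{B(y+z,\ell)}-\one_{B(y,\ell)}}{|B(\ell)|}\,,\qquad a_y=2\sqrt{\lambda w(y)}\,.
\]
Then $\bar\xi(y+z)-\bar\xi(y)=\ip{u_y}{\xi-\alpha}\in[-1,1]$. By \eqref{eq:w}, $a_y^2\le Cc_0/(m^2t)\le\frac14$. Let $\epsilon_y$ be independent uniform signs. Since $e^{v^2/4}\le\cosh v$ for $|v|\le1$,
\[
e^{\lambda W_z}\le E_\epsilon\,e^{\ip{f_\epsilon}{\xi-\alpha}}\,,\qquad f_\epsilon=\sum_y\epsilon_ya_yu_y\,,\qquad\norm{f_\epsilon}_\infty\le1\,.
\]
By Lemma \ref{lem:linear}, the left side of \eqref{eq:twoblock} is at most $E_\epsilon\exp(\frac12\epsilon^{\rm T}\Gamma\epsilon)$, where $\Gamma$ is the nonnegative definite matrix
\[
\Gamma_{yy'}=a_ya_{y'}\ip{u_y}{Gu_{y'}}\,.
\]
On $[-\pi,\pi]^3$, the symbol of $G$ is $(1-\hat q(k))^{-1}\le C|k|^{-2}$, while $|\hat u_0(k)|\le|k||z|$. Hence
\[
\norm\Gamma\le C|z|^2\max_ya_y^2\le Cc_0\le\tfrac12\,.
\]
Also $\ip{u_y}{Gu_y}\le C/\ell$, so $\operatorname{tr}\Gamma\le C\lambda/\ell$. With $\omega$ a standard Gaussian vector,
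\[
E_\epsilon\,e^{\frac12\epsilon^{\rm T}\Gamma\epsilon}=E_\omega E_\epsilon\,e^{\omega^{\rm T}\Gamma^{1/2}\epsilon}\le E_\omega\,e^{\frac12\omega^{\rm T}\Gamma\omega}=\det(1-\Gamma)^{-1/2}\le e^{\operatorname{tr}\Gamma}\,.
\]
This proves \eqref{eq:twoblock}. There are at most $Cm^3N^3$ values of $z$. For $\ell\ge2C/\varepsilon$ and large $N$, it follows that
\begin{equation}\label{eq:twoblock2}
\mu_\alpha\Big(\max_{|z|\le m\sqrt t}W_z>\varepsilon\Big)\le e^{-cN}\,.
\end{equation}

Given $\delta$, we choose $m$ large, then $\varepsilon$ small, and then $\ell$ large. Since $\sqrt t\ge\log N$, estimates \eqref{eq:split}, \eqref{eq:oneblock} and \eqref{eq:twoblock2} give \eqref{eq:static} for large $N$.
\end{proof}

\section{Large deviations of the density along a filament}\label{sec:filament}
In this section we abbreviate $J_t(x)=J_t(x,\xi_{-t})$, $\mc R_t=\mc R_t(\xi_{-t})$ and $\Delta=\theta(\beta)-\theta(\alpha)$. The function $\theta$ enters through the identity
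\begin{equation}\label{eq:angle}
\theta'(\rho)^2\,\sigma^2(\rho)=\frac1{2g(0)}\,,\qquad0<\rho<1\,.
\end{equation}

\subsection{Proof of Lemma \ref{lem:upper}}
We first bound the energy of the filament. By \eqref{eq:green} and \eqref{eq:filament},
\begin{equation}\label{eq:energy}
\int_T^\infty\ip\nu{P_{2t}\nu}\,dt\le\frac C{n\sqrt T}+\frac1{2n^2}\sum_{i\ne j}g(y_i-y_j)\le\big(c_g+o(1)\big)\frac{\log N}N\,.
\end{equation}
Here we used $H/\sqrt T=(\log N)^{3/4}$. The leading term is the energy of a straight filament. The times outside $[H^2,N^2]$ contribute only lower order terms, since \eqref{eq:thin} and $\norm{p_t}_\infty\le Ct^{-3/2}$ give
\begin{equation}\label{eq:ends}
\bigg(\int_T^{H^2}+\int_{N^2}^\infty\bigg)\ip\nu{P_{2t}\nu}\,dt\le\frac CN\Big(\frac H{\sqrt T}+\log H+1\Big)=o\Big(\frac{\log N}N\Big)\,.
\end{equation}

Choose a smooth function $\Theta$ on $[0,1]$ that equals $\theta$ on $[\alpha,\beta]$ and satisfies $0\le\Theta'\le\theta'$. Define
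\[
F_t=\sum_x\nu(x)\,\Theta(M_t(x))\,.
\]
As $t\to\infty$, $F_t$ converges in probability to $F_\infty=\norm\nu_1\theta(\alpha)$. On the event in the lemma, $F_T-F_\infty\ge(1-\delta)\Delta$.

A flip at $y$ at time $-t$ changes $M_t(x)$ by $\pm p_t(y-x)$. Let $\nabla_yF_t$ be the resulting change in $F_t$, and let
\[
\nabla^{\rm lin}_yF_t=\pm\sum_x\nu(x)\,\Theta'(M_t(x))\,p_t(y-x)
\]
be its linear part. Since $M_t(x)$ is a martingale, the continuous motion of $F_t$ exactly compensates the linear parts of its jumps. For $\lambda>0$ and $t_1>T$, the variable
\[
\exp\Big\{\lambda(F_T-F_{t_1})-\int_T^{t_1}\Psi_t\,dt\Big\}\,,\qquad
\Psi_t=\sum_yD(y,\xi_{-t})\big(e^{\lambda\nabla_yF_t}-1-\lambda\nabla_y^{\rm lin}F_t\big)\,,
\]
thus has mean one.

Take $\lambda=\lambda_0v_N$ with $\lambda_0=2\kappa(1-\delta)\Delta$. By \eqref{eq:thin}, $\lambda|\nabla_yF_t|\le C\lambda\norm{P_T\nu}_\infty=o(1)$. Moreover $\sum_y|\nabla_yF_t-\nabla^{\rm lin}_yF_t|\le Cp_{2t}(0)$. Hence
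\[
\Psi_t\le\big(\tfrac12+o(1)\big)\lambda^2\sum_yD(y,\xi_{-t})(\nabla_yF_t)^2+C\lambda t^{-3/2}\,.
\]
The last term integrates to $o(v_N)$ over $[T,\infty)$. By Cauchy--Schwarz,
\[
(\nabla_yF_t)^2\le P_t\nu(y)\sum_x\nu(x)\,p_t(y-x)\big(\Theta'(M_t(x))^2+CT^{-3/2}\big)\,,
\]
and therefore
\begin{equation}\label{eq:QV}
\sum_yD(y,\xi_{-t})(\nabla_yF_t)^2\le\sum_x\nu(x)\big(\Theta'(M_t(x))^2+o(1)\big)J_t(x)\,.
\end{equation}
The right side is always at most $C\ip\nu{P_{2t}\nu}$. By \eqref{eq:R} and \eqref{eq:angle}, it is also at most
\[
\Big(\frac1{2g(0)}+o(1)\Big)\ip\nu{P_{2t}\nu}+\frac{C\mc R_t}{Nt}\,.
\]
We use the second bound for $t\in[H^2,N^2]$ and the first bound elsewhere.

Fix $\delta'>0$. By \eqref{eq:energy}, \eqref{eq:ends} and Lemma \ref{lem:replace}, outside an event of probability $e^{-cN}$ we have
\[
\sup_{t_1>T}\int_T^{t_1}\Psi_t\,dt\le\Big(\frac{\lambda_0^2}{4\kappa}+C\delta'+o(1)\Big)v_N\,.
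\]
We apply Markov's inequality and let $t_1\to\infty$, using Fatou's lemma. The probability in Lemma \ref{lem:upper} is then at most
\[
e^{-cN}+\exp\Big\{-\Big(\lambda_0(1-\delta)\Delta-\frac{\lambda_0^2}{4\kappa}-C\delta'-o(1)\Big)v_N\Big\}\,.
\]
Since $\lambda_0(1-\delta)\Delta-\lambda_0^2/4\kappa=\kappa(1-\delta)^2\Delta^2$ and $\delta'$ is arbitrary, the lemma follows. \hfill\qedsymbol

\subsection{Proof of Lemma \ref{lem:lower}}
The sites $y_1,\dots,y_n$ form a filament with spacing $H=N/n$, and $H^2=o(T)$. Here $\nu$ is a probability measure. We write $z$ for a generic site of its support. All time integrals below run over $[T,N^2]$ unless other limits are shown.

Suppose that $T\le t\le N^2/(\log N)^3$ and that $z$ is at distance at least $N/\log N$ from both ends of the segment. Then the local central limit theorem, \eqref{eq:heat} and a Riemann sum give, uniformly,
\[
NtP_{2t}\nu(z)\to\frac1{4\pi\varsigma^2}=\frac{c_g}2\,.
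\]
For the remaining $t$ and $z$, this quantity is bounded by \eqref{eq:thin}. Hence
\begin{equation}\label{eq:straight}
\int\sum_z\nu(z)\,\Big|NtP_{2t}\nu(z)-\frac{c_g}2\Big|\,\frac{dt}t=o(\log N)\,.
\end{equation}

We steer the density from $\alpha$ to $\beta$, at constant speed in the variables $\theta$ and $\log t$. Set $\ell_N=\log(N^2/T)=2(1-a)\log N$ and
\[
\rho_t=\sin^2\Big(\theta(\alpha)+\frac{\log(N^2/t)}{\ell_N}\,\Delta\Big)\,,\qquad
\chi_t=\frac{4N\Delta\sqrt{\rho_t(1-\rho_t)}}{c_g\,\ell_N\,\sigma^2(\rho_t)}\,.
\]
Then $\rho_{N^2}=\alpha$, $\rho_T=\beta$ and $\chi_t\le Cv_N$. A direct computation gives
\begin{equation}\label{eq:ode}
-\frac{d\rho_t}{dt}=\chi_t\,\sigma^2(\rho_t)\,\frac{c_g}{2Nt}\,,\qquad
\frac12\int\chi_t^2\,\sigma^2(\rho_t)\,\frac{c_g}{2Nt}\,dt=\frac{\kappa\Delta^2}{1-a}\,v_N\,.
\end{equation}

Let $h_t=\chi_tP_t\nu$. Define $\QQ$ by modifying the dynamics at the times $-t$ with $t\in[T,N^2]$: the rate of a flip $0\to1$ at $y$ is multiplied by $e^{h_t(y)}$, and the rate of a flip $1\to0$ by $e^{-h_t(y)}$. By \eqref{eq:thin},
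\[
\norm{h_t}_\infty\le\frac C{t\log N}\,,\qquad\int\norm{h_t}_2^2\,dt\le Cv_N\,.
\]
By Girsanov's formula for jump processes, $\QQ\ll\PP$ and $\E[(d\QQ/d\PP)^2]\le e^{Cv_N}$. By Cauchy--Schwarz, an event of $\PP$-probability $e^{-cN}$ has $\QQ$-probability $o(1)$. Since $\mc R_t$ is bounded, Lemma \ref{lem:replace} implies
\begin{equation}\label{eq:RQ}
\E_\QQ\int\mc R_t\,\frac{dt}t=o(\log N)\,.
\end{equation}

Under $\QQ$, the modified rates give $M_t(z)$ a drift:
\[
M_t(z)=M_{N^2}(z)+\int_t^{N^2}(1+o(1))\,\chi_sJ_s(z)\,ds+\mc N_t(z)\,.
\]
Here $\mc N_t(z)$ is a martingale with $\E_\QQ\,\mc N_t(z)^2\le C\int_T^\infty p_{2s}(0)\,ds\le C/\sqrt T$. Also $\E_\QQ|M_{N^2}(z)-\alpha|\le C/\sqrt N$, since $\QQ$ agrees with $\PP$ up to time $-N^2$. Define
\[
e_t=\E_\QQ\sum_z\nu(z)\,|M_t(z)-\rho_t|\,.
\]
By \eqref{eq:R}, \eqref{eq:straight}, \eqref{eq:RQ} and the Lipschitz continuity of $\sigma^2$, uniformly in $t\in[T,N^2]$,
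\begin{equation}\label{eq:Jclose}
\int_t^{N^2}\E_\QQ\sum_z\nu(z)\,\Big|NsJ_s(z)-\frac{c_g}2\sigma^2(\rho_s)\Big|\,\frac{ds}s\le o(\log N)+C\int_t^{N^2}e_s\,\frac{ds}s\,.
\end{equation}
Comparing with the first identity in \eqref{eq:ode} and using $\chi_s/N\le C/\log N$, we get
\[
e_t\le o(1)+\frac C{\log N}\int_t^{N^2}e_s\,\frac{ds}s\,.
\]
Since $\ell_N\le2\log N$, Gr\"onwall's inequality gives $\sup_te_t=o(1)$. In particular, the event $E$ in Lemma \ref{lem:lower} satisfies $\QQ(E)\to1$.

It remains to compute the relative entropy. Since $\norm{h_t}_\infty=o(1)$,
\[
\operatorname{Ent}(\QQ|\PP)=\big(\tfrac12+o(1)\big)\,\E_\QQ\int\sum_yD(y,\xi_{-t})\,h_t(y)^2\,dt
=\big(\tfrac12+o(1)\big)\int\chi_t^2\,\E_\QQ\sum_z\nu(z)J_t(z)\,dt\,.
\]
The right side of \eqref{eq:Jclose} is now $o(\log N)$. The second identity in \eqref{eq:ode} therefore gives
\[
\operatorname{Ent}(\QQ|\PP)=\Big(\frac{\kappa\Delta^2}{1-a}+o(1)\Big)v_N\,.
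\]
The entropy inequality
\[
\log\PP(E)\ge\log\QQ(E)-\frac{\operatorname{Ent}(\QQ|\PP)+e^{-1}}{\QQ(E)}
\]
completes the proof. \hfill\qedsymbol

\begin{thebibliography}{99}

\bibitem{Ar} R.~Arratia. Limiting point processes for rescalings of coalescing and annihilating random walks on $\Z^d$. \emph{Ann. Probab.} 9, 1981.

\bibitem{ASSV} J.~Astoquillca, F.~Severo, R.~Szab\'o, and D.~Valesin. Percolation on the stationary distributions of the voter model with stirring. arXiv:2412.09532.

\bibitem{BK} J.~van den Berg and H.~Kesten. Randomly coalescing random walk in dimension $\ge3$. In \emph{In and Out of Equilibrium}, Birkh\"auser, 2002.

\bibitem{BCG} M.~Bramson, J.~T. Cox, and D.~Griffeath. Occupation time large deviations of the voter model. \emph{Probab. Theory Related Fields} 77, 1988.

\bibitem{BG79} M.~Bramson and D.~Griffeath. Renormalizing the 3-dimensional voter model. \emph{Ann. Probab.} 7, 1979.

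\bibitem{BG80} M.~Bramson and D.~Griffeath. Asymptotics for interacting particle systems on $\Z^d$. \emph{Z. Wahrsch. Verw. Gebiete} 53, 1980.

\bibitem{BLM} J.~Bricmont, J.~L. Lebowitz, and C.~Maes. Percolation in strongly correlated systems: the massless Gaussian field. \emph{J. Stat. Phys.} 48, 1987.

\bibitem{CG} J.~T. Cox and D.~Griffeath. Diffusive clustering in the two dimensional voter model. \emph{Ann. Probab.} 14, 1986.

\bibitem{GRS} S.~Goswami, P.-F. Rodriguez, and F.~Severo. On the radius of Gaussian free field excursion clusters. \emph{Ann. Probab.} 50, 2022.

\bibitem{GRSh1} S.~Goswami, P.-F. Rodriguez, and Y.~Shulzhenko. Strong local uniqueness for the vacant set of random interlacements. arXiv:2503.14497.

\bibitem{GRSh2} S.~Goswami, P.-F. Rodriguez, and Y.~Shulzhenko. Sharp connectivity bounds for the vacant set of random interlacements. arXiv:2504.02777.

\bibitem{GPV} M.~Z. Guo, G.~C. Papanicolaou, and S.~R.~S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.} 118, 1988.

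\bibitem{HKZ} D.~Hsu, S.~M. Kakade, and T.~Zhang. A tail inequality for quadratic forms of subgaussian random vectors. \emph{Electron. Commun. Probab.} 17, 2012.

\bibitem{KOV} C.~Kipnis, S.~Olla, and S.~R.~S. Varadhan. Hydrodynamics and large deviation for simple exclusion processes. \emph{Comm. Pure Appl. Math.} 42, 1989.

\bibitem{LL} G.~F. Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{LS} J.~L. Lebowitz and H.~Saleur. Percolation in strongly correlated systems. \emph{Physica A} 138, 1986.

\bibitem{Li} T.~M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{ML} V.~I. Marinov and J.~L. Lebowitz. Percolation in the harmonic crystal and voter model in three dimensions. \emph{Phys. Rev. E} 74, 2006.

\bibitem{MS} S.~Muirhead and F.~Severo. Percolation of strongly correlated Gaussian fields I. Decay of subcritical connection probabilities. arXiv:2206.10723.

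\bibitem{RV} B.~R\'ath and D.~Valesin. Percolation on the stationary distributions of the voter model. \emph{Ann. Probab.} 45, 2017.

\bibitem{RV2} B.~R\'ath and D.~Valesin. On the threshold of spread-out voter model percolation. \emph{Electron. Commun. Probab.} 22, 2017.

\bibitem{Sz} A.-S. Sznitman. Decoupling inequalities and interlacement percolation on $G\times\Z$. \emph{Invent. Math.} 187, 2012.

\bibitem{We} A.~Weinrib. Long-range correlated percolation. \emph{Phys. Rev. B} 29, 1984.

\end{thebibliography}

\end{document}
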